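\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\divg}{\nabla\!\cdot\!}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\BL}{\mathrm{BL}}

\begin{document}
\title{Sharp Rates for the Moreau--Yosida Penalization of McKean--Vlasov Dynamics on Lipschitz Domains}
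\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the whole-space McKean--Vlasov equation with penalty $\dist(\cdot,K)^2/(2\lambda)$ approaches the no-flux equation on $K$. Convergence of the density, the full flux, and the penalty force was known for convex $C^2$ sets. The rate $\lambda^{1/4}$ was known for convex $C^3$ sets and $H^1$ data. We assume only that the domain and the potentials are Lipschitz and that the initial density is bounded. The density error in $L^\infty_tL^1_x$ and in $L^2_{t,x}$, and the bounded-Lipschitz error of the boundary reaction, are then of exact order $\sqrt\lambda$. We also identify the first-order term of the density. The full flux converges in $L^1$ at the rate $\sqrt{\lambda\log(1/\lambda)}$. The logarithm disappears on every convex body, but it cannot be reduced in the class of planar $C^1$ domains. The proofs rest on a Rellich estimate that is uniform in $\lambda$ and on an exact duality formula for the error.
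\end{abstract}

\noindent\textbf{Keywords:} Moreau--Yosida penalization, McKean--Vlasov equation, Lipschitz domain, sharp convergence rate, boundary reaction measure\par
\noindent\textbf{MSC Classification:} 35B25, 35Q84, 35K61, 35C20

\section{Introduction}

Diffusing particles with external potential $\Phi$ and pair potential $W$ can be kept in a compact set $K\subset\Rd$ by reflection. They can also be kept near $K$ by the potential $U_\lambda=\dist(\cdot,K)^2/(2\lambda)$. Put $b[\mu]=\nabla(\Phi+W*\mu)$, where $W*\mu=\int W(\cdot,y)\dd\mu(y)$. The mean-field equation for reflection is
\begin{equation}\label{eq:ref}
\partial_t\rho=\divg J\ \text{ in }K,\qquad J\cdot n=0\ \text{ on }\partial K,\qquad J=\nabla\rho+\rho\,b[\rho_t],
\end{equation}
and the penalized equation is
\begin{equation}\label{eq:pen}
\partial_t\rho^\lambda=\divg J^\lambda\ \text{ in }\Rd,\qquad
J^\lambda=\nabla\rho^\lambda+\rho^\lambda\nabla U_\lambda+\rho^\lambda b[\rho^\lambda_t].
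\end{equation}
Both start from the same bounded probability density $\rho_0$ on $K$.

Seo, Choi, and Kim \cite[Thm.~2.9]{SCK} treat convex $K$ with $C^2$ boundary and $C^2$ potentials. They prove that $\rho^\lambda\to\rho$, that $J^\lambda\rightharpoonup J$ in $K$, and that the exterior flux is $O(\lambda^{1/4})$ in $L^1$. They also show that $\rho^\lambda\nabla U_\lambda$ tends to the surface measure with density $\rho n$, which cancels the jump part of $\nabla(\rho\one_K)$. Their theorem gives no rate for the interior density, the interior flux, or the reaction, and they leave nonsmooth sets open. We find the optimal rates, without convexity or smoothness.

\paragraph{Contributions.}
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Lipschitz domains and potentials.} The density and the reaction converge at exactly the rate $\sqrt\lambda$, for every choice of data. The exterior flux is $O(\sqrt\lambda)$, and the full flux converges in $L^1$ at the rate $\sqrt{\lambda\log(1/\lambda)}$ (Theorem~\ref{thm:main}).
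\item \emph{Convex bodies.} On any convex body, including boxes and simplices, the flux error has exact order $\sqrt\lambda$. After projection onto $\partial K$, the reaction error is $O(\sqrt\lambda)$ in total variation (Theorem~\ref{thm:convex}).
\item \emph{Optimality of the logarithm.} No rate $o(\sqrt{\lambda\log(1/\lambda)})$ holds for the flux on all planar $C^1$ domains, even for the heat equation (Theorem~\ref{thm:log}).
\item \emph{First-order term.} On every Lipschitz domain, the density error divided by $\sqrt\lambda$ converges to the solution of an explicit linear problem (Theorem~\ref{thm:first}).
\end{enumerate}

\paragraph{Main ideas.}
We divide $\rho^\lambda$ by its instantaneous Gibbs weight. The quotient obeys a maximum principle and solves a weighted heat equation with an $L^2$ source. Comparing it with its translate along a transversal flow shows that a boundary layer of width $s\ge\sqrt\lambda$ carries Dirichlet energy $O(s)$. The main part of the error is an integral over the exterior layer, bilinear in the penalized solution and in a Neumann heat flow. Each of the two factors contributes $\lambda^{1/4}$.

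\paragraph{Related literature.}
The closest quantitative result is due to Seo, Kim, and Choi \cite{SKC}. For convex $C^3$ sets, $C^2$ potentials, and $\rho_0\in H^1\cap L^\infty$, they prove the rate $\lambda^{1/4}$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, where it is optimal. They obtain the same rate for the normal flux and in $L^1$, the latter uniformly in time when $W=0$. They also show that interaction can destroy uniformity in time, so our constants must depend on the time horizon. We double the exponent in $L^\infty_tL^1_x$, in $L^2_{t,x}$, and in $L^2_x$ at each positive time. We do not revisit their gradient, normal-flux, or long-time bounds.

Weighted energy methods for strong confinement appear in \cite{ABC}, and \cite{AK} gives rates for a cubic penalty. Penalization of reflected diffusions is studied through Dirichlet forms in \cite{PW} and pathwise in \cite{Slo}.

Lemma~\ref{lem:rellich} is a weighted counterpart of the Rellich estimate of Jerison and Kenig \cite{JK}. Its proof adapts Savar\'e's translation argument \cite{Sav}. See \cite{SS,KT} for elliptic problems under perturbation of Lipschitz domains. Layer estimates, duality, and square functions are combined in homogenization in \cite{KLS}. The exponential weights are those of Davies \cite{Dav}, and the Hessian bound for convex penalties is as in \cite{DL}. The equation for the first-order term has the form of a linearized sticky boundary condition with tangential diffusion \cite{GV}. An asymptotic derivation of sticky conditions from short-range potentials is given in \cite{BH}.

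\paragraph{Organization.}
Section~\ref{sec:setting} states the results and Section~\ref{sec:wp} contains the basic bounds. Sections~\ref{sec:main}--\ref{sec:first} prove the four theorems in order. Geometric facts are deferred to the appendix.

\paragraph{Notation.}
Throughout, $\eps=\sqrt\lambda$ and $\lambda\le\frac12$. We write $\Gamma=\partial K$, $\sigma$ for surface measure, $n$ for the outer normal, and $\nabla_\Gamma$ for the tangential gradient. Values on $\Gamma$ are traces. Set
\[
\delta=\dist(\cdot,K),\qquad r=\dist(\cdot,K^c),\qquad \sd=\delta-r .
\]
Let $w=e^{-U_\lambda}$ if $\lambda>0$ and $w=\one_K$ if $\lambda=0$. Let $H=L^2(w\dd x)$, with norm $\|\cdot\|$, and let $V=H^1(w\dd x)$. Cutoff and mollification show that $C_c^\infty(\Rd)$ is dense in $V$. The form $\int w\nabla v\cdot\nabla\varphi$ defines $A:V\to V'$ and a self-adjoint operator in $H$ with domain $D(A)$.

On spaces, norms, and operators, the subscript $0$ means $\lambda=0$. Thus $V_0=H^1(K)$ and $A_0$ is the Neumann Laplacian. The elements $\nabla^*F$ and $g\sigma$ of $V_0'$ act by $\int_KF\cdot\nabla\varphi$ and $\int_\Gamma g\varphi\dd\sigma$. For a vector measure, $\|\mu\|_{\BL}=\sup\{\int Z\cdot\dd\mu:\|Z\|_\infty+\Lip Z\le1\}$. Constants $c,C>0$ may depend on $K$, $T$, $\Phi$, $W$, and $\rho_0$, but not on $\lambda$.

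\section{Setting and main results}\label{sec:setting}

\subsection{Assumptions}

\begin{assumption}[Geometry]\label{ass:geo}
$K$ is the closure of a bounded connected Lipschitz domain $\Omega$. That is, near each boundary point, $K=\{x_d\le\beta(x')\}$ in suitable orthonormal coordinates, with $\beta$ Lipschitz.
\end{assumption}

\begin{assumption}[Coefficients and data]\label{ass:data}
$\Phi$ is Lipschitz on $\Rd$ and $W$ is Lipschitz on $\Rd\times\Rd$. The datum $\rho_0\in L^\infty(K)$ is a probability density, extended by zero.
\end{assumption}

The kernel need not be bounded or symmetric; $-|x-y|$ and $e^{-|x-y|}$ are allowed. With $B=\Lip\Phi+\Lip W$, probability densities with a first moment satisfy
\begin{equation}\label{eq:drift}
\|b[\mu]\|_\infty\le B,\qquad \|b[\mu]-b[\mu']\|_\infty\le B\|\mu-\mu'\|_{L^1}.
\end{equation}

\subsection{Solution concept}

\begin{definition}\label{def:sol}
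Fix $T>0$ and $\lambda\ge0$. A solution is a curve of probability densities $\rho^\lambda=hw$ with $h\in L^2(0,T;V)\cap H^1(0,T;V')$, $h(0)=\rho_0$, and
\begin{equation}\label{eq:weak}
\langle\partial_th,\varphi\rangle+\int J^\lambda\cdot\nabla\varphi=0\quad(\varphi\in V),\qquad
J^\lambda=w\bigl(\nabla h+h\,b[\rho^\lambda_t]\bigr).
\end{equation}
For $\lambda=0$ we write $\rho$ and $J$.
\end{definition}

These are the solution classes used for \eqref{eq:ref} and \eqref{eq:pen} in \cite{SCK}. The reaction measures at time $t$ are
\[
Q^\lambda_t=\rho^\lambda_t\nabla U_\lambda\dd x,\qquad
q^\lambda_t=|Q^\lambda_t|=\lambda^{-1}\delta\rho^\lambda_t\dd x,\qquad
Q_t=\rho_tn\,\sigma,\qquad q_t=\rho_t\,\sigma .
\]

\subsection{Main results}

\begin{theorem}[Sharp soft-to-hard limit]\label{thm:main}
Under Assumptions~\ref{ass:geo} and \ref{ass:data}, both equations have unique solutions, and the following hold for $0<t\le T$.
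\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Density.}
\[
\|\rho^\lambda_t-\rho_t\one_K\|_{L^1(\Rd)}+t^{1/4}\|\rho^\lambda_t-\rho_t\|_{L^2(K)}+\|\rho^\lambda-\rho\|_{L^1(0,T;L^2(\Gamma))}\le C\sqrt\lambda .
\]
\item \emph{Full flux.} $J^\lambda\to J$ strongly in $L^2((0,T)\times K)$, and
\[
\|J^\lambda\|_{L^1((0,T)\times K^c)}\le C\sqrt\lambda,\qquad
\|J^\lambda-\one_KJ\|_{L^1((0,T)\times\Rd)}\le C\sqrt{\lambda\log(1/\lambda)} .
\]
\item \emph{Boundary reaction.} We have $q_t^\lambda(\Rd)\le C$. The measures $q^\lambda_t\dd t$ and $Q^\lambda_t\dd t$ converge narrowly on $[0,T]\times\Rd$ to $q_t\dd t$ and $Q_t\dd t$, and
\[
\int_0^T\|Q^\lambda_t-Q_t\|_{\BL}\dd t\le C\sqrt\lambda .
\]
\item \emph{Cancellation.} The other two components of $J^\lambda$ satisfy
\[
\|\nabla\rho^\lambda_t-(\one_K\nabla\rho_t-Q_t)\|_{\BL}+\|\rho^\lambda_tb[\rho^\lambda_t]-\one_K\rho_tb[\rho_t]\|_{L^1}\le C\sqrt\lambda .
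\]
\item \emph{Lower bounds.} For small $\lambda$, each of the following is at least $c\sqrt\lambda$:
\begin{gather*}
\sup_{t\le T}\|\rho^\lambda_t-\rho_t\one_K\|_{L^1},\qquad \|\rho^\lambda-\rho\|_{L^2((0,T)\times K)},\\
\|J^\lambda-\one_KJ\|_{L^1((0,T)\times\Rd)},\qquad \int_0^T\|Q^\lambda_t-Q_t\|_{\BL}\dd t .
\end{gather*}
\end{enumerate}
\end{theorem}

The densities are uniformly bounded on $K$ (Proposition~\ref{prop:gibbs}). So (i) also gives the bound $\sup_t\|\rho^\lambda_t-\rho_t\|_{L^2(K)}\le C\lambda^{1/4}$ of \cite{SKC} under the present assumptions.

\begin{theorem}[Convex bodies]\label{thm:convex}
If in addition $K$ is convex, then
\begin{gather*}
\|J^\lambda-\one_KJ\|_{L^1((0,T)\times\Rd)}\le C\sqrt\lambda,\\
\int_0^T\Bigl(\|(\proj_K)_\#Q^\lambda_t-Q_t\|_{\mathrm{TV}}+\|(\proj_K)_\#q^\lambda_t-q_t\|_{\mathrm{TV}}\Bigr)\dd t\le C\sqrt\lambda .
\end{gather*}
\end{theorem}

\begin{theorem}[The logarithm is optimal]\label{thm:log}
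Let $d=2$, $\Phi=W=0$, and $T>0$. Let $\omega\ge1$ satisfy $\omega(\lambda)=o(\sqrt{\log(1/\lambda)})$. There are $K$ with $C^1$ boundary and $\rho_0$ satisfying Assumptions~\ref{ass:geo} and \ref{ass:data} such that
\[
\limsup_{\lambda\downarrow0}\frac{\|J^\lambda-J\|_{L^1((0,T)\times K)}}{\sqrt\lambda\,\omega(\lambda)}=\infty .
\]
\end{theorem}

\begin{theorem}[First-order term]\label{thm:first}
Let Assumptions~\ref{ass:geo} and \ref{ass:data} hold and put $c_*=\sqrt{\pi/2}$. For every $t\in(0,T]$,
\[
\frac{\rho^\lambda_t\one_{K^c}}{c_*\sqrt\lambda}\to\rho_t\,\sigma\ \text{ narrowly},\qquad
\frac{\rho^\lambda_t-\rho_t}{c_*\sqrt\lambda}\to R_t\ \text{ strongly in }L^2(K).
\]
Here $R$ is the unique element of $L^2((0,T)\times K)$ such that $\mu_t=R_t\dd x+\rho_t\sigma$ satisfies, for every $\phi\in D(A_0)$ and a.e.\ $t$,
\begin{equation}\label{eq:corrector}
\begin{aligned}
\int\phi\dd\mu_t={}&-\int_0^t\!\!\int_K\Bigl(R\,A_0\phi+\bigl(R\,b[\rho_s]+\rho\nabla(W*\mu_s)\bigr)\cdot\nabla\phi\Bigr)\dd x\dd s\\
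&-\int_0^t\!\!\int_\Gamma\bigl(\nabla_\Gamma\rho+\rho\nabla_\Gamma(\Phi+W*\rho_s)\bigr)\cdot\nabla_\Gamma\phi\dd\sigma\dd s .
\end{aligned}
\end{equation}
The last integral is well defined because $\phi\in H^1(\Gamma)$ and $\rho\in L^1(0,T;H^1(\Gamma))$.
\end{theorem}

\begin{remark}[H\"older boundaries do not suffice]
Let $K$ be any compact set of positive volume, $\Phi=W=0$, and $\rho_0=\one_K/|K|$. The energy identity gives $\|h_t-|K|^{-1}\|^2+2\int_0^t\|\nabla h\|^2=|K|^{-2}\int_{K^c}w\to0$. Hence $Q^\lambda=w\nabla h-\nabla\rho^\lambda\to-\nabla\one_K/|K|$ in distributions, and the mass bound in Theorem~\ref{thm:main}(iii) forces $K$ to have finite perimeter. For $d\ge2$ and each $\alpha<1$, some $C^{0,\alpha}$ domains have infinite perimeter.
\end{remark}

\section{Well-posedness and Gibbs domination}\label{sec:wp}

In this section $\lambda\ge0$. Given a solution, put
\[
\Psi_t=\Phi+W*\rho^\lambda_t,\qquad b^\lambda=\nabla\Psi,\qquad k=e^{\Psi}h,\qquad j=e^{-\Psi}\nabla k,
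\]
so that $J^\lambda=wj$.

\begin{proposition}\label{prop:gibbs}
There is a unique solution. The function $k$ belongs to $L^2(0,T;V)\cap H^1(0,T;V')$ and solves
\begin{equation}\label{eq:k}
\partial_tk+Ak=f,\qquad f:=k\,\partial_t\Psi-b^\lambda\cdot\nabla k .
\end{equation}
Moreover, $|\Psi_t(x)|\le C(1+|x|)$ and
\begin{equation}\label{eq:kbounds}
0\le k\le C,\qquad \|\nabla k_t\|+\|f_t\|+\|\partial_t\Psi_t\|_\infty\le Ct^{-1/2},\qquad \int_0^Tt^2\|Ak_t\|^2\dd t\le C .
\end{equation}
In particular, $\rho^\lambda\le Ce^{C\delta}w$ and, for $p\ge0$,
\begin{equation}\label{eq:moments}
\int_{K^c}\delta^p\rho^\lambda_t\le C_p\,\eps^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: existence and uniqueness.}
For a prescribed drift bounded by $B$, Lions' theorem solves the linear version of \eqref{eq:weak}. Testing with $h_-$, $1$, and $h$ gives $h\ge0$, unit mass, and $\|h_t\|^2+\int_0^t\|\nabla h\|^2\le C$. For two drifts, testing the difference gives $\|h^1_t-h^2_t\|^2\le C\int_0^t\|b^1-b^2\|_\infty^2$. By \eqref{eq:drift} and $\int w\le C$, an iterate of the solution map is a contraction on the curves in $C([0,T];H)$ for which $hw$ is a probability density.

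\textbf{Step 2: conjugation.}
The first moment of $\rho^\lambda_t$ is at most $C\|h_t\|$, so $|\Psi|\le C(1+|x|)$. Testing \eqref{eq:weak} with $W(x,\cdot)\in V$ gives
\[
\|\partial_t\Psi_t\|_\infty\le a(t):=B\|J^\lambda_t\|_{L^1},\qquad \|a\|_{L^2(0,T)}\le C .
\]
Next test with $e^{2\psi}h$, where $\psi=\min\{C(1+|x|),N\}$. Gr\"onwall's lemma bounds $\|e^\psi h_t\|^2+\int_0^t\|e^\psi\nabla h\|^2$ independently of $N$, since $\rho_0$ has compact support. Letting $N\to\infty$ shows that $k\in L^\infty(0,T;H)\cap L^2(0,T;V)$. Testing with $e^\Psi\varphi$, for $\varphi\in C_c^\infty([0,T)\times\Rd)$, now gives \eqref{eq:k}, with $f\in L^2(0,T;H)$ and bounded initial value $k_0$.

\textbf{Step 3: bounds.}
Let $y=(k-\|k_0\|_\infty\exp\int_0^ta)_+$. Testing \eqref{eq:k} with $y$ gives
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|^2+\|\nabla y\|^2\le a\|y\|^2+B\|y\|\|\nabla y\| .
\]
So $y=0$ and $k\le C$. Since $J^\lambda=we^{-\Psi}\nabla k$, we have $a(t)+\|f_t\|\le C\|\nabla k_t\|$. Duhamel's formula gives
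\[
\|\nabla k_t\|\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}\|\nabla k_s\|\dd s,
\]
and the singular Gr\"onwall lemma yields the second bound in \eqref{eq:kbounds}. The third is maximal $L^2$ regularity for the self-adjoint operator $A$, applied to $(\partial_t+A)(tk)=k+tf$. Finally, \eqref{eq:moments} follows from Lemma~\ref{lem:geo}(a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first estimate the semigroup in boundary layers and apply the result to $k$. A duality formula then converts these estimates into error bounds. We use the vector field $X$, its flow $\Theta_s$, the constants $r_0,s_0$, and the extension operator $E$ of Lemma~\ref{lem:geo}.

\subsection{Uniform layer estimates}

In this subsection $\lambda\ge0$ and functions may be complex. Define
\[
\Sigma_s=\{-s<\sd<r_0\},\qquad [F]^2=\sup_{s>\eps}\frac1s\int_{\Sigma_s}w|F|^2 .
\]

\begin{lemma}[Rellich estimate]\label{lem:rellich}
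Every $v\in V$ satisfies $[v]^2\le C\|v\|\|v\|_V$. Suppose that $Av=G+g\sigma$ with $G\in H$ and $g\in L^2(\Gamma)$, where $g=0$ if $\lambda>0$. Then
\[
[\nabla v]^2\le C\bigl(\|\nabla v\|^2+\|G\|\|\nabla v\|+\|g\|_{L^2(\Gamma)}^2\bigr).
\]
\end{lemma}

\begin{proof}
For $0<s\le s_0$, put $v^s=v\circ\Theta_{-s}$ and $D_s(F)=\int(w-w\circ\Theta_s)|F|^2$. Since $w\circ\Theta_\tau\le w$, a change of variables gives $\|F\circ\Theta_{-\tau}\|\le C\|F\|$ for $0\le\tau\le s_0$. Hence $v^s\in V$ and $\|v-v^s\|\le Cs\|\nabla v\|$. The differential of $\Theta_s$ is $I+O(s)$, so the same change of variables gives
\begin{align*}
D_s(v)&\le\|v\|^2-\|v^s\|^2+Cs\|v\|^2\le Cs\|v\|\|v\|_V,\\
D_s(\nabla v)&\le\|\nabla v\|^2-\|\nabla v^s\|^2+Cs\|\nabla v\|^2
\le2|\langle Av,\overline{v-v^s}\rangle|+Cs\|\nabla v\|^2 .
\end{align*}
The last step uses convexity of the squared norm. By Lemma~\ref{lem:geo}(c),
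\[
|\langle Av,\overline{v-v^s}\rangle|\le Cs\|G\|\|\nabla v\|+C\|g\|_{L^2(\Gamma)}\bigl(sD_s(\nabla v)\bigr)^{1/2},
\]
and Young's inequality absorbs $D_s(\nabla v)$.

If $\eps<s\le s_0/2$, then $\delta\circ\Theta_{2s}\ge\delta+s$ on $\Sigma_s$. So $w\circ\Theta_{2s}\le e^{-1/2}w$ there, and $\int_{\Sigma_s}w|F|^2\le CD_{2s}(F)$. This proves both estimates for $s\le s_0/2$. For larger $s$ they are trivial.
\end{proof}

For $\phi\in V'$, let $u_\tau=e^{-\tau A}\phi$ and $\bar u_\tau=\int_0^\tau u_s\dd s$. Put
\[
\mathcal N_\tau(\phi)=\sum_{v\in\{u_\tau,\ \tau Au_\tau,\ \bar u_\tau/\tau\}}\bigl([v]+\tau^{1/2}[\nabla v]\bigr).
\]

\begin{proposition}\label{prop:semigroup}
For $0<\tau\le T$, we have $\mathcal N_\tau(\phi)\le C\|\phi\|_\infty$ and $\mathcal N_\tau(\phi)\le C\tau^{-1/4}\|\phi\|$. If $\lambda=0$, then also $\mathcal N_\tau(g\sigma)\le C\tau^{-1/2}\|g\|_{L^2(\Gamma)}$.
\end{proposition}

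\begin{proof}
Let $|z|\ge1/T$, $|\arg z|\le3\pi/4$, $m=|z|^{1/2}$, and $v=(z+A)^{-1}\phi$. The functions $\bar u_\tau$, $u_\tau$, and $-Au_\tau$ are the integrals
\begin{equation}\label{eq:contour}
\frac1{2\pi i}\int z^le^{z\tau}(z+A)^{-1}\phi\dd z,\qquad l=-1,0,1,
\end{equation}
over the boundary of $\{|z|\ge1/\tau,\ |\arg z|\le3\pi/4\}$. Therefore
\begin{equation}\label{eq:resolvent}
m[v]+[\nabla v]\le Nm^{2\gamma-1}
\end{equation}
implies $\mathcal N_\tau(\phi)\le CN\tau^{-\gamma}$. We verify \eqref{eq:resolvent} in the three cases, using $|z\alpha+\alpha'|\ge c(|z|\alpha+\alpha')$ for $\alpha,\alpha'\ge0$.

\emph{(a) $\phi\in H$.} Here $m^2\|v\|+m\|\nabla v\|+\|Av\|\le C\|\phi\|$. Lemma~\ref{lem:rellich} gives \eqref{eq:resolvent} with $\gamma=1/4$.

\emph{(b) $\lambda=0$ and $\phi=g\sigma$.} Test with $\bar v$ and use $\|v\|_{L^2(\Gamma)}^2\le C\|v\|\|v\|_V$. This gives $m\|v\|+\|\nabla v\|\le Cm^{-1/2}\|g\|_{L^2(\Gamma)}$. Lemma~\ref{lem:rellich} with $G=-zv$ gives \eqref{eq:resolvent} with $\gamma=1/2$.

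\emph{(c) $\|\phi\|_\infty\le1$.} Let $\psi$ be bounded with $|\nabla\psi|\le c_1m$, where $c_1$ is a small absolute constant. Testing with $e^{2\psi}\bar v$ gives
\begin{equation}\label{eq:davies}
m^2\|e^\psi v\|+m\|e^\psi\nabla v\|\le C\|e^\psi\phi\| .
\end{equation}
Fix $s>\eps$, let $\ell=\max\{s,1/m\}$, and take $\psi=-c_1r/\ell$. By Lemma~\ref{lem:geo}(a), the right side of \eqref{eq:davies} is at most $C\ell^{1/2}$. We claim that
\begin{equation}\label{eq:claim}
\int_{\Sigma_s}w\bigl(m^2|v|^2+|\nabla v|^2\bigr)\le Csm^{-2}.
\end{equation}
If $\ell=s$, this follows directly from \eqref{eq:davies}. If $\ell=1/m$, choose a smooth $\chi$ with $\chi=1$ on $\{r\le\ell\}$, $\chi=0$ on $\{r\ge3\ell\}$, and $|\nabla^i\chi|\le C\ell^{-i}$ for $i\le2$. Its derivatives are supported in $\Omega$, so
\[
(z+A)(\chi v)=\chi\phi-2\nabla\chi\cdot\nabla v-v\Delta\chi .
\]
By \eqref{eq:davies}, the right side has $H$-norm at most $Cm^{-1/2}$. Case (a) applied to $\chi v$ proves \eqref{eq:claim}, because $\chi=1$ on $\Sigma_s$. This is \eqref{eq:resolvent} with $\gamma=0$.
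\end{proof}

\subsection{The exterior layer of the penalized solution}

From now on $\lambda>0$. Let $Y=L^2(\{0<\delta<r_0\},\,\eps^{-1}w\dd x)$. Then $\|F\|_Y\le[F]$. Cauchy--Schwarz and Lemma~\ref{lem:geo}(a) give, for fixed $\alpha\ge0$,
\begin{equation}\label{eq:L1Y}
\int_{K^c}e^{\alpha\delta}w|F|\le C\eps\bigl(\|F\|_Y+\|F\|\bigr).
\end{equation}
Writing $w=\int_\delta^\infty\eps^{-2}se^{-s^2/2\eps^2}\dd s$ shows that
\begin{equation}\label{eq:cake}
\|F\|_Y^2\le\eps^{-3}\int_0^\infty se^{-s^2/2\eps^2}\int_{\{0<\delta<s\}}|F|^2\dd x\dd s .
\end{equation}
Together with Lemma~\ref{lem:geo}(d), this yields
\begin{equation}\label{eq:EY}
\|Ev\|_Y\le C[v]_0,\qquad \|\nabla Ev\|_Y\le C\bigl([v]_0+[\nabla v]_0\bigr)\qquad(v\in V_0).
\end{equation}

\begin{lemma}\label{lem:exterior}
For $0<s<t\le T$,
\begin{align*}
\|h_t\|_Y&\le C, & \|h_t-h_s\|_Y&\le C\Bigl(\frac{t-s}t\Bigr)^{2/3},\\
\|j_t\|_Y&\le Ct^{-1/2}, & \|j_t-j_s\|_Y&\le Cs^{-1/2}\Bigl(\frac{t-s}t\Bigr)^{1/6}.
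\end{align*}
Moreover,
\begin{equation}\label{eq:extflux}
\int_{K^c}\bigl(|J^\lambda_t|+w|\nabla h_t|\bigr)\le C\eps t^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $\{\delta<r_0\}$, the function $e^{-\Psi}$ is bounded and its time derivative is $O(t^{-1/2})$. So it suffices to prove the four bounds with $k$ and $\nabla k$ in place of $h$ and $j$. We apply Proposition~\ref{prop:semigroup} to
\[
k_t=e^{-tA}k_0+\int_0^te^{-(t-\tau)A}f_\tau\dd\tau,\qquad\|k_0\|_\infty\le C,\quad\|f_\tau\|\le C\tau^{-1/2}.
\]
For $i=0,1$, it gives
\[
\|\nabla^ik_t\|_Y\le Ct^{-i/2}+C\int_0^t(t-\tau)^{-1/4-i/2}\tau^{-1/2}\dd\tau\le Ct^{-i/2}.
\]
This also bounds the increments when $s<t/2$.

Let $s\ge t/2$ and $\theta=2/3-i/2$. The first term of $k_t$ contributes at most $C(t-s)t^{-1-i/2}$ to $\|\nabla^i(k_t-k_s)\|_Y$. For $\tau<s$,
\[
\|\nabla^i(e^{-(t-\tau)A}-e^{-(s-\tau)A})f_\tau\|_Y\le C\|f_\tau\|\int_{s-\tau}^{t-\tau}x^{-5/4-i/2}\dd x\le C\|f_\tau\|\frac{(t-s)^\theta}{(s-\tau)^{11/12}} .
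\]
Hence the integral term contributes at most $C(t-s)^\theta t^{-5/12}+C(t-s)^{\theta+1/12}t^{-1/2}$. All three contributions are bounded by $C(t-s)^\theta t^{-2/3}$, as required. Finally, \eqref{eq:extflux} follows from \eqref{eq:L1Y} with $F=\nabla k_t$, from $\nabla h=j-hb^\lambda$, and from \eqref{eq:moments}.
\end{proof}

\subsection{Density convergence}

On $K$, write $\rho^\lambda-\rho=\xi+\eta$, where $\xi$ is the energy solution of
\begin{equation}\label{eq:xi}
\partial_t\xi+A_0\xi=-\nabla^*\bigl(\rho^\lambda b^\lambda-\rho\,b[\rho]\bigr),\qquad\xi(0)=0 .
\end{equation}
In the rest of the paper, $u_\tau=e^{-\tau A_0}\phi$ is the Neumann flow and $\bar u_\tau=\int_0^\tau u_s\dd s$.

\begin{lemma}[Duality formula]\label{lem:duality}
For $0<t\le T$, we have $\eta_t\in V_0$, and every $\phi\in V_0'$ satisfies
\begin{equation}\label{eq:duality}
\begin{aligned}
-\eps^{-1}\langle\phi,\eta_t\rangle={}&(h_t,Eu_t)_Y+\int_0^t(h_t-h_s,EA_0u_{t-s})_Y\dd s\\
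&+\int_0^t(j_s-j_t,\nabla Eu_{t-s})_Y\dd s+(j_t,\nabla E\bar u_t)_Y .
\end{aligned}
\end{equation}
Suppose that $0\le\gamma\le1/2$ and that, for all $\tau\le T$,
\begin{equation}\label{eq:hyp}
\|Eu_\tau\|_Y+\tau\|EA_0u_\tau\|_Y+\tau^{1/2}\|\nabla Eu_\tau\|_Y\le N\tau^{-\gamma}.
\end{equation}
Then the first three terms in \eqref{eq:duality} are bounded by $CNt^{-\gamma}$. So is the fourth, provided $\|\nabla E\bar u_t\|_Y\le CNt^{1/2-\gamma}$. This last condition follows from \eqref{eq:hyp} when $\gamma<1/2$.
\end{lemma}

\begin{proof}
The bounds follow from Lemma~\ref{lem:exterior}, because
\[
\int_0^t\Bigl(\frac{t-s}t\Bigr)^{2/3}\frac{\dd s}{(t-s)^{1+\gamma}}+\int_0^t\Bigl(\frac{t-s}t\Bigr)^{1/6}\frac{s^{-1/2}\dd s}{(t-s)^{1/2+\gamma}}\le Ct^{-\gamma}.
\]
To prove \eqref{eq:duality}, first let $\phi\in D(A_0)$. Test the penalized equation with $s\mapsto Eu_{t-s}$. The interior terms $\int_K\rho^\lambda A_0u$ and $\int_K\nabla\rho^\lambda\cdot\nabla u$ cancel, which leaves
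\begin{align*}
\int_K\rho^\lambda_t\phi+\eps(h_t,E\phi)_Y={}&\int_K\rho_0u_t-\int_0^t\!\!\int_K\rho^\lambda_sb^\lambda_s\cdot\nabla u_{t-s}\dd x\dd s\\
&+\eps\int_0^t\bigl[(h_s,EA_0u_{t-s})_Y-(j_s,\nabla Eu_{t-s})_Y\bigr]\dd s .
\end{align*}
By Duhamel's formula, the first two terms on the right add up to $\int_K(\rho_t+\xi_t)\phi$. Substituting $\phi=u_t+\int_0^tA_0u_{t-s}\dd s$ in $(h_t,E\phi)_Y$ gives \eqref{eq:duality}.

For general $\phi\in V_0'$, use the spectral theorem and the trivial bound $\|F\|_Y\le\eps^{-1/2}\|F\|_{L^2(\Rd)}$. They give \eqref{eq:hyp} and the condition on $\bar u_t$, with $\gamma=1/2$ and $N=C\eps^{-1/2}\|\phi\|_{V_0'}$. So the right side of \eqref{eq:duality} is continuous on $V_0'$. By density, the formula extends to $V_0'$, and
\begin{equation}\label{eq:etaV}
\|\eta_t\|_{V_0}\le C\eps^{1/2}t^{-1/2}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (i) and (iv)]
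Combine Lemma~\ref{lem:duality} and \eqref{eq:EY} with the three cases of Proposition~\ref{prop:semigroup} for $A_0$. By duality,
\begin{equation}\label{eq:eta}
\|\eta_t\|_{L^1(K)}+t^{1/4}\|\eta_t\|_{L^2(K)}+t^{1/2}\|\eta_t\|_{L^2(\Gamma)}\le C\eps .
\end{equation}
By \eqref{eq:drift}, \eqref{eq:moments}, and \eqref{eq:eta},
\begin{equation}\label{eq:source}
\|\rho^\lambda_tb^\lambda_t-\rho_tb[\rho_t]\|_0\le C\bigl(\|\xi_t\|_0+\eps t^{-1/4}\bigr).
\end{equation}
Since $t^{-1/4}\in L^2(0,T)$, the energy estimate for \eqref{eq:xi} and Gr\"onwall's lemma give
\begin{equation}\label{eq:xibound}
\sup_{t\le T}\|\xi_t\|_0^2+\int_0^T\|\nabla\xi_t\|_0^2\dd t\le C\eps^2 .
\end{equation}
Part (i) follows from \eqref{eq:eta}, \eqref{eq:xibound}, the trace theorem, and \eqref{eq:moments}. Part (iv) follows from the $L^1$ bound in (i), from \eqref{eq:drift}, and from the Gauss--Green formula $\nabla(\rho_t\one_K)=\one_K\nabla\rho_t-Q_t$.
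\end{proof}

\subsection{Full-flux convergence}

We use two classical facts about a bounded Lipschitz domain $D$. First, its Neumann heat kernel satisfies
\begin{equation}\label{eq:gauss}
p_\tau(x,y)\le C\tau^{-d/2}e^{-c|x-y|^2/\tau}\qquad(\tau\le T);
\end{equation}
see \cite[Thm.~3.2.9]{Dav}. Second, by Dahlberg's theorems \cite{Dah1,Dah2}, every harmonic $\psi\in H^1(D)$ satisfies
\begin{equation}\label{eq:dahlberg}
\int_D\dist(x,\partial D)|\nabla\psi|^2\dd x\le C\|\psi\|_{L^2(\partial D)}^2,
\end{equation}
where $C$ depends only on the Lipschitz character of $D$.

Fix a vector field $F$ on $K$ with $|F|\le1$, and let $\phi=\nabla^*F$. Write $p_\tau(x,\cdot)=e^{-\tau A_0/2}p_{\tau/2}(x,\cdot)$. Estimate \eqref{eq:davies} with $\psi=c_1|x-\cdot|/\sqrt\tau$, together with \eqref{eq:contour} and \eqref{eq:gauss}, gives $\|e^\psi\nabla p_\tau(x,\cdot)\|_0\le C\tau^{-1/2-d/4}$. By Cauchy--Schwarz, $\|\nabla p_\tau(x,\cdot)\|_{L^1}\le C\tau^{-1/2}$, which bounds $\|u_\tau\|_\infty$. Proposition~\ref{prop:semigroup} applied to the datum $u_{\tau/2}$ then gives \eqref{eq:hyp} with $\gamma=1/2$ and $N=C$. In particular,
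\begin{equation}\label{eq:uF}
\|u_\tau\|_\infty\le C\tau^{-1/2},\qquad\|\nabla Eu_\tau\|_Y\le C\tau^{-1},
\end{equation}
and Lemma~\ref{lem:duality} yields
\begin{equation}\label{eq:reduction}
\Bigl|\int_KF\cdot\nabla\eta_t\Bigr|\le C\eps t^{-1/2}+\eps\bigl|(j_t,\nabla E\bar u_t)_Y\bigr| .
\end{equation}
Only the last term can produce a logarithm.

\begin{lemma}\label{lem:square}
For $\phi=\nabla^*F$ as above, $\|\nabla E\bar u_t\|_Y\le C\sqrt{\log(1/\eps)}+C\log(T/t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:uF}, it suffices to treat $t=T$. Let $s\le s_0$, and let $G\in L^2(K;\Rd)$ vanish outside $\{r<s\}$, with $\|G\|_0=1$. Let $\psi$ be the mean-zero solution of $A_0\psi=\nabla^*G$. Then $\|\nabla\psi\|_0\le1$.

Given $g\in L^2(\Gamma)$, solve $A_0v=g\sigma-|K|^{-1}\int_\Gamma g\dd\sigma$. Lemma~\ref{lem:rellich} gives $[\nabla v]_0\le C\|g\|_{L^2(\Gamma)}$, and $\int_\Gamma g\psi\dd\sigma=\int_KG\cdot\nabla v$. Hence $\|\psi\|_{L^2(\Gamma)}^2\le Cs$.

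The domains $\Omega_s=\Theta_{-s}\Omega$ are uniformly Lipschitz, and $r\le\dist(\cdot,\Omega_s^c)+Cs$. They lie in $\{r>s\}$, so $\psi$ is harmonic in $\Omega_s$. By Lemma~\ref{lem:geo}(c), $\|\psi\|^2_{L^2(\partial\Omega_s)}\le Cs$. Now \eqref{eq:dahlberg} gives $\int_K(r+s)|\nabla\psi|^2\le Cs$. Since $\int_K(r+s)^{-1}\le C\log(2+1/s)$, we obtain
\[
\|\nabla\psi\|_{L^1(K)}^2\le Cs\log(2+1/s).
\]
The identity $A_0\bar u_T=\nabla^*F-u_T$ and Poincar\'e's inequality give
\[
\int_KG\cdot\nabla\bar u_T=\int_KF\cdot\nabla\psi-\int_Ku_T\psi\le C\|\nabla\psi\|_{L^1(K)} .
\]
Therefore $\int_{K\cap\{r<s\}}|\nabla\bar u_T|^2\le Cs\log(2+1/s)$. Since $\|\bar u_T\|_{V_0}\le C$, this also holds for $s>s_0$, and $[\bar u_T]_0\le C$. We conclude with Lemma~\ref{lem:geo}(d) and \eqref{eq:cake}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (ii)]
The exterior bound follows from \eqref{eq:extflux}. Together with \eqref{eq:source} and \eqref{eq:xibound}, it gives
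\begin{equation}\label{eq:fluxsplit}
\|J^\lambda-\one_KJ\|_{L^1((0,T)\times\Rd)}\le C\eps+\int_0^T\|\nabla\eta_t\|_{L^1(K)}\dd t .
\end{equation}
By \eqref{eq:reduction} and Lemmas~\ref{lem:exterior} and \ref{lem:square}, the integrand is at most $C\eps t^{-1/2}(\sqrt{\log(1/\eps)}+\log(T/t))$. This proves the $L^1$ rate.

For the $L^2$ convergence, part (i) and the energy bound give $\nabla\rho^\lambda\rightharpoonup\nabla\rho$ in $L^2((0,T)\times K)$. Also $\|h_T\|\to\|\rho_T\|_0$ and $\int_0^T\|hb^\lambda-\one_K\rho\,b[\rho]\|^2\to0$. Hence
\[
\int_0^T\|\nabla h\|^2=\tfrac12\|\rho_0\|_0^2-\tfrac12\|h_T\|^2-\int_0^T\!\!\int whb^\lambda\cdot\nabla h\ \longrightarrow\ \int_0^T\|\nabla\rho\|_0^2 .
\]
So the gradients, and therefore the fluxes, converge strongly on $K$.
\end{proof}

\subsection{Boundary reaction and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (iii)]
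By \eqref{eq:moments}, $q^\lambda_t(\Rd)\le C$ and $q^\lambda_t(\{\delta\ge r_0\})\le C\eps$. Since $Q^\lambda_t=-h_t\nabla w$, every bounded Lipschitz field $Z$ satisfies
\[
\int Z\cdot\dd Q^\lambda_t=\int w\,\divg(h_tZ)=\int_\Gamma\rho^\lambda_t\,Z\cdot n\dd\sigma+\int_{K^c}w\bigl(\nabla h_t\cdot Z+h_t\divg Z\bigr).
\]
The trace bound in (i), \eqref{eq:extflux}, and \eqref{eq:moments} give the rate. Narrow convergence of $Q^\lambda_t\dd t$ follows from the rate, the mass bound, and tightness.

For the scalar measure, write $q^\lambda_t=h_t\sigma_\eps$ with $\sigma_\eps=|\nabla w|\dd x$. A compact set with Lipschitz boundary satisfies $|\{0<\delta<s\}|/s\to\sigma(\Gamma)$ as $s\downarrow0$ \cite{ACV}. Since $|\nabla w|=\eps^{-2}\delta w$, this gives $\sigma_\eps(\Rd)\to\sigma(\Gamma)$. Thus $w\to\one_K$ strictly in $BV$, and so $\sigma_\eps\to\sigma$ narrowly. Moreover, for $v\in V$,
\[
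\int_{\{\delta<r_0\}}|v|\dd\sigma_\eps\le-\int|v|\,X\cdot\nabla w\le C\int w(|v|+|\nabla v|).
\]
Take $v=h_t-\varphi_t$ with $\varphi\in C_c^\infty([0,T]\times\Rd)$, and integrate in time. By (i), (ii), and \eqref{eq:extflux}, the right side tends to $C\|\rho-\varphi\|_{L^1(0,T;W^{1,1}(K))}$. This can be made arbitrarily small, and it also controls $\|\rho-\varphi\|_{L^1((0,T)\times\Gamma)}$. Since $\varphi\sigma_\eps\dd t\to\varphi\sigma\dd t$, we conclude that $q^\lambda_t\dd t\to q_t\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (v)]
We have $\int_0^T\!\int_\Gamma\rho>0$. Otherwise $\rho\one_K$ would be a nonnegative weak solution of $\partial_t\rho=\divg(\nabla\rho+\rho b)$ in $(0,T)\times\Rd$, with bounded $b$, that vanishes outside $K$. The parabolic Harnack inequality \cite{AS} would then force $\rho=0$.

Put $m_p=\int_0^T\!\int_{K^c}\delta^p\rho^\lambda$. By (iii), $m_1\ge c\eps^2$ for small $\eps$. From $m_1^2\le m_0m_2$ and \eqref{eq:moments} we get $m_0\ge c\eps$ and $m_2\ge c\eps^3$. Since $\int_0^T\!\int_K(\rho-\rho^\lambda)=m_0$, both density bounds follow.

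For the reaction, the Lipschitz field $\delta X$ vanishes on $\Gamma$, while $\int_0^T\!\int\delta X\cdot\dd Q^\lambda_t\dd t\ge\eps^{-2}(m_2-m_3/r_0)\ge c\eps$.

For the flux, let $\varphi=(1-r/\ell)_+$. By (i),
\[
\int_0^T\!\!\int\varphi\,(\rho^\lambda-\rho\one_K)\ge m_0-C\ell^{1/2}\eps\ge c\eps
\]
for a small fixed $\ell$. It remains to note that $\int\varphi\,(\rho^\lambda_t-\rho_t\one_K)=-\int_0^t\!\int(J^\lambda-\one_KJ)\cdot\nabla\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:convex}}

Let $K$ be convex and put $\nu=\nabla\delta$ on $K^c$. This field is locally Lipschitz and constant along normal rays, and $\Delta\delta\ge0$. By Steiner's formula, the area $P(s)$ of $\{\delta=s\}$ is a polynomial with $P(0)=\sigma(\Gamma)$. The divergence theorem therefore gives
\begin{equation}\label{eq:steiner}
\int_{K^c}w\,\Delta\delta=\int_0^\infty e^{-s^2/2\eps^2}P'(s)\dd s\le C\eps .
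\end{equation}

\begin{lemma}\label{lem:bochner}
For $v\in D(A)$, we have $\|\nabla^2v\|\le\|Av\|$ and $\|\nu\cdot\nabla v\|_Y\le C\eps^{1/2}\|Av\|$.
\end{lemma}

\begin{proof}
The space $C_c^\infty$ is a core for $A$. Indeed, if $y\in H$ is orthogonal to $(1+A)C_c^\infty$, then $y\in H^1_{\rm loc}$ by elliptic regularity. Testing with $\chi^2y$ gives $\|\chi y\|\le\|y\nabla\chi\|$ for all cutoffs $\chi$, so $y=0$.

Let $v\in C_c^\infty$. Since $U_\lambda$ is convex and $C^{1,1}$, the first bound follows from
\[
\|Av\|^2=\|\nabla^2v\|^2+\int w\,\nabla^2U_\lambda(\nabla v,\nabla v).
\]
Put $y=\nu\cdot\nabla v$ on $K^c$. Then $\delta y=\eps^2(Av+\Delta v)$ and $\nu\cdot\nabla y=\nabla^2v(\nu,\nu)$. Integrating the divergence of $wy^2\delta\nu$ over $K^c$ gives
\[
\int_{K^c}wy^2(1+\delta\Delta\delta)=\int_{K^c}w\bigl(\eps^{-2}\delta^2y^2-2\delta y\,\nabla^2v(\nu,\nu)\bigr)\le C\eps^2\|Av\|^2.\qedhere
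\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\textbf{Step 1: the exterior flux is close to a tangent field.}
Fix $t$ with $k_t\in D(A)$ and put $M_t=1+\|Ak_t\|$. Let $\chi$ be a Lipschitz cutoff equal to $1$ on $\{\delta\le r_0/2\}$ and to $0$ on $\{\delta\ge r_0\}$. By Lemma~\ref{lem:bochner},
\[
\|\chi j_t\|_V\le CM_t,\qquad\|j_t\cdot\nu\|_Y\le C\eps^{1/2}M_t .
\]
The field $G=\chi j_t-E(j_t|_K)$ vanishes outside $\{0<\delta<r_0\}$. Lemma~\ref{lem:rellich} gives $\|G\|^2=\eps\|G\|_Y^2\le C\eps\|G\|M_t$, so $\|G\|_Y\le C\eps^{1/2}M_t$.

Let $Z$ be the mollification of $E(j_t|_K)$ at scale $\kappa$. Then $\|Z\|_{C^1}\le C\kappa^{-d/2}M_t$, and Lemma~\ref{lem:rellich} gives $\|E(j_t|_K)-Z\|_Y\le C\kappa^{1/2}M_t$. So $Z^\top=Z-(Z\cdot\nu)\nu$ satisfies
\[
\|\chi j_t-Z^\top\|_Y\le C(\eps^{1/2}+\kappa^{1/2})M_t .
\]

\textbf{Step 2: tangential integration by parts.}
Let $u_\tau$ be as in \eqref{eq:uF} and put $I(\tau)=(j_t,\nabla Eu_\tau)_Y$. The field $Z^\top$ is orthogonal to the gradient of every function of $\delta$. Integrate by parts with a cutoff depending only on $\delta$, and then remove the cutoff. This gives
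\[
\int_{K^c}wZ^\top\cdot\nabla Eu_\tau=-\int_{K^c}w\,(Eu_\tau)\,\divg Z^\top,\qquad|\divg Z^\top|\le C\|Z\|_{C^1}(1+\Delta\delta).
\]
By Step 1, \eqref{eq:uF}, and \eqref{eq:steiner},
\[
|I(\tau)|\le CM_t\bigl((\eps^{1/2}+\kappa^{1/2})\tau^{-1}+\kappa^{-d/2}\tau^{-1/2}\bigr).
\]
For $\tau\ge\eps^4$, choose $\kappa=\tau^{1/(d+1)}$. With $\theta=\min\{\frac18,\frac1{2d+2}\}$, we obtain
\begin{equation}\label{eq:gain}
|I(\tau)|\le CM_t\tau^{\theta-1}.
\end{equation}
For $\tau<\eps^4$, integrate $I(\tau)$ by parts directly. We have $\divg(wj)=-we^{-\Psi}(Ak+b^\lambda\cdot\nabla k)$ and $\|j_t\|_{L^2(\Gamma)}\le CM_t$. Hence $|I(\tau)|\le C\eps^{-1}M_t\tau^{-1/2}\le CM_t\tau^{-3/4}$, and \eqref{eq:gain} holds for all $\tau\le T$.

\textbf{Step 3: integration in time.}
Lemma~\ref{lem:exterior} and \eqref{eq:uF} also give $|I(\tau)|\le Ct^{-1/2}\tau^{-1}$. Take the geometric mean of this bound and \eqref{eq:gain}, with weights $3/4$ and $1/4$, and integrate in $\tau$. By \eqref{eq:reduction},
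\[
\|\nabla\eta_t\|_{L^1(K)}\le C\eps\bigl(t^{-1/2}+(tM_t)^{1/4}t^{-5/8}\bigr).
\]
By \eqref{eq:kbounds}, $(tM_t)^{1/4}$ is bounded in $L^8(0,T)$, and $t^{-5/8}\in L^{8/7}(0,T)$. The flux bound now follows from \eqref{eq:fluxsplit}.

\textbf{Step 4: the projected reaction.}
The map $\proj_K$ is $1$-Lipschitz on each surface $\{\delta=s\}$. By the coarea formula, Lebesgue measure on $K^c$ therefore dominates the image of $\sigma\otimes\dd s$ under $(y,s)\mapsto y+sn(y)$. The remainder has $\delta$-marginal $(P(s)-P(0))\dd s$. Since $\rho^\lambda\le Ce^{C\delta}w$, it contributes $O(\eps)$ to $q^\lambda_t$ and $Q^\lambda_t$.

The main part of $q^\lambda_t$ projects to the measure with $\sigma$-density
\[
\int_0^\infty\frac s{\eps^2}e^{-s^2/2\eps^2}h_t(y+sn)\dd s=\rho^\lambda_t(y)+\int_0^\infty e^{-s^2/2\eps^2}\,n\cdot\nabla h_t(y+sn)\dd s .
\]
This identity holds for smooth functions and extends to $V$ by density. For $Q^\lambda_t$, it is multiplied by $n(y)$. The last term has $L^1(\Gamma)$ norm at most $\int_{K^c}w|\nabla h_t|$. We conclude with \eqref{eq:extflux} and Theorem~\ref{thm:main}(i).
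\end{proof}

\section{Proof of Theorem~\ref{thm:log}}

The construction perturbs the boundary on $N$ dyadic scales, each with slope of order $N^{-1/2}$. The resulting flux errors add in $L^1$. A category argument then produces a single domain.

Let $\mathcal G$ be the set of functions $g$ that are holomorphic in the unit disc $\D$, continuous on $\overline\D$, and satisfy $\|g\|_\infty<1/10$. It is a Baire space in the uniform norm. Put $f_g(z)=\int_0^ze^{-g}$ and $K_g=f_g(\overline\D)$. Since $|f_g'-1|<1/9$, the maps $f_g$ are uniformly bi-Lipschitz. The sets $K_g$ have $C^1$ boundaries and uniform Lipschitz character. Suppose, for a contradiction, that the flux error is $O(\eps\,\omega(\eps^2))$ for every $K_g$ and every admissible $\rho_0$.

\medskip\noindent\textbf{Step 1: reduction to a resolvent.}
On $K=K_g$, let $v=v_*\circ f_g^{-1}$, where $v_*(z)=\frac12(3-|z|^2)\re z$. On the unit circle, $v_*=\cos\theta$ and its normal derivative vanishes. By conformal invariance, $v\in D(A_0)$ and $A_0v=(4|f_g'|^{-2}\re z)\circ f_g^{-1}$. Set
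\[
G=(1+A_0)v\in L^\infty(K),\qquad v^\eps=(1+A)^{-1}(G\one_K),\qquad \mathcal E_\eps(g)=\|v^\eps-v\|_{W^{1,1}(K)} .
\]
The operator $1-e^{-T(1+A_0)}$ is invertible on $L^\infty(K)$. Choose constants $a,a'>0$ such that
\[
\rho_0=(1-e^{-T(1+A_0)})^{-1}(aG+a')
\]
is a probability density. Then $\int_0^Te^{-t}\rho_t\dd t=av+a'$, and
\[
(1+A)\Bigl(\int_0^Te^{-t}h_t\dd t-av^\eps-a'\Bigr)=-e^{-T}(h_T-\rho_T\one_K)-a'\one_{K^c}.
\]
By \eqref{eq:L1Y} and Lemma~\ref{lem:rellich},
\begin{equation}\label{eq:dualsmall}
\|F\one_{K^c}\|_{V'}\le C\eps\|F\|_\infty .
\end{equation}
Together with Theorem~\ref{thm:main}(i), this shows that the right side above is $O(\eps)$ in $V'$. Hence $a\,\mathcal E_\eps(g)\le\|J^\lambda-J\|_{L^1((0,T)\times K)}+C\eps$. So $\mathcal E_\eps(g)=O(\eps\,\omega(\eps^2))$ for each $g$.

\medskip\noindent\textbf{Step 2: local uniformity.}
For fixed $\eps$, the function $\mathcal E_\eps$ is lower semicontinuous. Indeed, if $g_i\to g$, then the weights converge locally uniformly, the right sides converge in $L^2$, and $v_i\to v$ in $C^1$ on compact subsets of the interior of $K_g$. The energy bound and uniqueness give $v_i^\eps\rightharpoonup v^\eps$ in $H^1_{\rm loc}$, and norms are weakly lower semicontinuous.

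Polynomials are dense in $\mathcal G$. By Baire's theorem, there are a polynomial $g_0$, a neighborhood $\mathcal U$ of $g_0$, and an integer $M$ such that
\begin{equation}\label{eq:baire}
\mathcal E_\eps(g)\le M\eps\,\omega(\eps^2)\qquad(g\in\mathcal U,\ \eps\le1/M).
\end{equation}

\medskip\noindent\textbf{Step 3: a lacunary perturbation.}
Let $L=N^{-1/2}\sum_{l=1}^Nz^{2^l}$. We make $L$ bounded by the standard device of an outer factor. Let $S$ be the polynomial with $\re S=|L|^2$ on the circle and $S(0)=1$. The lacunary inequality $\|L\|_8\le C\|L\|_2$ and the $L^4$ boundedness of conjugation \cite[Chs.~V, VII]{Zyg} give $\|L\|_8+\|S\|_4\le C$ on the circle. Put
\[
g=g_0+\kappa Le^{-\kappa S},\qquad p_g(\theta)=\sin\theta\;e^{\re g(e^{i\theta})} .
\]
On the circle, $|g-g_0|=\kappa|L|e^{-\kappa|L|^2}\le\sqrt\kappa$. So $g\in\mathcal U$ for small $\kappa$ and all $N$. Since $|e^{-\kappa S}-1|\le\kappa|S|$,
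\[
\|p_g-p_{g_0}(1+\kappa\re L)\|_2\le C\kappa^2 .
\]
The function $p_{g_0}$ is smooth, and $\widehat{p_{g_0}}(1)\ne0$ because $\int p_{g_0}\sin\theta\dd\theta>0$. The Fourier coefficient of $p_{g_0}\re L$ at $m_l=2^l+1$ equals $(\widehat{p_{g_0}}(1)+O(2^{-l}))/(2\sqrt N)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:large}
\sum_{l=1}^N|\widehat{p_g}(m_l)|\ge(c\kappa-C\kappa^2)\sqrt N-C .
\end{equation}
Fix $\kappa$ so small that $g\in\mathcal U$ and $c\kappa-C\kappa^2>0$.

\medskip\noindent\textbf{Step 4: the flux error detects these coefficients.}
All derivatives of $f_g$ of order at most four are bounded by $C^N$ on $\overline\D$. So normal coordinates are valid in an exterior collar of width $\ell\ge C^{-N}$. Extend a smooth function $\varphi$ on $K$ to $\tilde\varphi$ by making it constant along exterior normals and cutting it off between $\delta=\ell/2$ and $\delta=\ell$.

Since $\partial_nv=0$, we have $\tilde v\in C_c^{1,1}$. Moreover, $(1+A)\tilde v$ equals $G$ on $K$ and is bounded by $C^N(1+\eps^{-2}\one_{\{\delta\ge\ell/2\}})$ outside $K$. By \eqref{eq:dualsmall} and Lemma~\ref{lem:geo}(a),
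\[
\|v^\eps-\tilde v\|_V\le C^N\eps .
\]
Let $y=v^\eps-v$ on $K$, and let $\varphi=\bar z^m\circ f_g^{-1}$ with $m\in\{m_1,\dots,m_N\}$. Test the two resolvent equations with $\tilde\varphi$ and $\varphi$. Replacing $v^\eps$ by $\tilde v$ outside $K$ and integrating along normals, we obtain
\begin{align*}
\int_K(\nabla y\cdot\nabla\varphi+y\varphi)&=-\int_{K^c}w(\nabla v^\eps\cdot\nabla\tilde\varphi+v^\eps\tilde\varphi)\\
&=-c_*\eps\int_\Gamma(\nabla_\Gamma v\cdot\nabla_\Gamma\varphi+v\varphi)\dd\sigma+O(C^N\eps^{3/2}).
\end{align*}
Take $\eps=C_1^{-N}$, with $C_1$ so large that the remainder is $O(\eps)$. Since $\dd\sigma=e^{-\re g}\dd\theta$, we have $\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma\varphi\dd\sigma=2\pi im\,\widehat{p_g}(m)$.

Let $y^*$ be the harmonic function with the same trace as $y$. We have $\Delta y=y$, and $\|y\|_{L^2(K)}\le C\mathcal E_\eps(g)$ by the planar Sobolev inequality. Hence $\|\nabla y^*\|_{L^1(K)}\le C\mathcal E_\eps(g)$. In polar coordinates, write $y^*\circ f_g=\sum_{m\in\mathbb Z}a_ms^{|m|}e^{im\theta}$. Since $\varphi$ is harmonic, $\int_K\nabla y\cdot\nabla\varphi=2\pi ma_m$. Therefore
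\[
c_*\eps\,|\widehat{p_g}(m_l)|\le|a_{m_l}|+C2^{-l}\bigl(\mathcal E_\eps(g)+\eps\bigr).
\]
Also $2\pi ms^{m-1}|a_m|\le\int_0^{2\pi}|\partial_s(y^*\circ f_g)|\dd\theta$. For $m=m_l$, integrate this over $1-2^{-l}<s<1-2^{-l-1}$. These intervals are disjoint, so $\sum_l|a_{m_l}|\le C\mathcal E_\eps(g)$. By \eqref{eq:baire},
\[
\sum_{l=1}^N|\widehat{p_g}(m_l)|\le CM\,\omega(C_1^{-2N})=o(\sqrt N).
\]
This contradicts \eqref{eq:large}. \qed

\section{Proof of Theorem~\ref{thm:first}}\label{sec:first}

Write $\Psi^0$ and $k^0$ for the functions $\Psi$ and $k$ at $\lambda=0$.

\medskip\noindent\textbf{Step 1: the mass in the layer.}
In a chart where $K=\{x_d\le\beta(x')\}$, write $x=(x',\beta(x')+\eps\tau)$ with $\tau>0$. Then $\dd x=\eps\dd x'\dd\tau$, $\dd\sigma=\dd x'/n_d$, and $c\tau\le\delta/\eps\le\tau$. Wherever $\beta$ is differentiable, $\delta/\eps\to\tau n_d$. So
\[
w\to w_*=e^{-\tau^2n_d^2/2}\quad\text{a.e.},\qquad\int_0^\infty w_*\dd\tau=c_*/n_d .
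\]
By Theorem~\ref{thm:main}(i) and \eqref{eq:moments}, $\Psi\to\Psi^0$ locally uniformly. For $t>0$, $k_t$ tends to $k^0_t$ in $L^2(K)$ and is bounded in $H^1(K)$, so the traces converge in $L^2(\Gamma)$. Since $\partial_\tau k=\eps\partial_dk$ and $\|\nabla k_t\|_Y\le Ct^{-1/2}$, it follows that $k_t\to k_t^0|_\Gamma$ in $L^2_{\rm loc}(\dd x'\dd\tau)$. As $k$ is bounded, dominated convergence and \eqref{eq:moments} give $\eps^{-1}\rho^\lambda_t\one_{K^c}\to c_*\rho_t\sigma$.

\medskip\noindent\textbf{Step 2: the flux in the layer.}
By Lemma~\ref{lem:exterior}, the field $Z^\lambda=w\nabla k$, set to zero outside the chart, is bounded in $L^{3/2}(0,T;L^2(e^{c\tau^2}\dd x'\dd\tau))$. Let $Z$ be a weak limit point. The $x_i$-derivative of $k$ at fixed $\tau$ is $\nabla k\cdot(e_i+\partial_i\beta\,e_d)$. By Step 1, $k^0\in L^{3/2}(0,T;H^1(\Gamma))$, and the tangential part of $Z$ is $w_*\nabla_\Gamma k^0$.

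Let $\varphi(t,x',\tau)$ be smooth and compactly supported in $\{t>0,\ \tau>0\}$. By \eqref{eq:kbounds},
\[
\iiint Z^\lambda\cdot\bigl(\eps(\nabla'\varphi,0)+n_d^{-1}n\,\partial_\tau\varphi\bigr)\dd x'\dd\tau\dd t=\iint w\varphi\,Ak\dd x\dd t=O(\eps^{1/2}).
\]
So $Z\cdot n$ does not depend on $\tau$. Being square integrable in $\tau$, it vanishes. Thus $Z^\lambda\rightharpoonup w_*\nabla_\Gamma k^0$.

\medskip\noindent\textbf{Step 3: the limit equation.}
Let $\phi\in D(A_0)$. Since $[\nabla\phi]_0<\infty$, the averages $s^{-1}\int_0^s\phi(x',\beta(x')-\tau)\dd\tau$ are bounded in $H^1$. Hence $\phi\in H^1(\Gamma)$. Split its trace by a partition of unity, extend each piece to $K^c$ independently of $x_d$ in its chart, and cut off away from $\Gamma$. Call the resulting extension $\tilde\phi$. With $R^\lambda=(\rho^\lambda-\rho)/(c_*\eps)$ on $K$, the two weak formulations give
\begin{align*}
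\int_KR^\lambda_t\phi+\frac{(h_t,\tilde\phi)_Y}{c_*}
=-\int_0^t\Bigl[&\int_KR^\lambda A_0\phi+\int_K\Bigl(R^\lambda b^\lambda+\rho\,\frac{b^\lambda-b[\rho]}{c_*\eps}\Bigr)\cdot\nabla\phi\\
&+\frac{(j,\nabla\tilde\phi)_Y}{c_*}\Bigr]\dd s .
\end{align*}
By Theorem~\ref{thm:main}(i), a subsequence of $R^\lambda$ converges weakly in $L^2((0,T)\times K)$ to some $R$. By Step 1 and \eqref{eq:drift}, $(b^\lambda-b[\rho])/(c_*\eps)$ tends to $\nabla(W*\mu)$ weakly-$*$ in $L^\infty$. By Step 2, the time integral of the last term tends to $\int_0^t\!\int_\Gamma e^{-\Psi^0}\nabla_\Gamma k^0\cdot\nabla_\Gamma\phi$. This proves \eqref{eq:corrector}.

Let $y$ be the difference of two solutions of \eqref{eq:corrector}. Expansion in Neumann eigenfunctions gives
\[
y_t=-\int_0^te^{-(t-s)A_0}\nabla^*\bigl(y_sb[\rho_s]+\rho_s\nabla(W*y_s)\bigr)\dd s .
\]
Hence $\|y_t\|_0\le C\int_0^t(t-s)^{-1/2}\|y_s\|_0\dd s$, and $y=0$. So the whole family converges weakly. The identity for $R^\lambda$ then shows that $\int_KR^\lambda_t\phi$ converges for every $t>0$.

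\medskip\noindent\textbf{Step 4: compactness.}
Let $\phi=A_0^{1/8}\phi'$ with $\|\phi'\|_0\le1$. Then $\|u_{\tau/2}\|_0\le C\tau^{-1/8}$, so Proposition~\ref{prop:semigroup} gives \eqref{eq:hyp} with $\gamma=3/8$. Hence $\|A_0^{1/8}\eta_t\|_0\le C\eps t^{-3/8}$. By Duhamel's formula, \eqref{eq:source}, and \eqref{eq:xibound},
\[
\|A_0^{1/8}\xi_t\|_0\le C\eps\int_0^t(t-s)^{-5/8}s^{-1/4}\dd s\le C\eps .
\]
Since $A_0$ has compact resolvent, $(R^\lambda_t)_\lambda$ is relatively compact in $L^2(K)$. The convergence is therefore strong. \qed

\section{Conclusion}

On bounded time intervals, the quadratic wall changes the density and the boundary reaction by an amount of exact order $\sqrt\lambda$, as soon as the domain and the potentials are Lipschitz. The full flux is more sensitive to the geometry. Its optimal $L^1$ rate is $\sqrt\lambda$ on convex bodies and $\sqrt{\lambda\log(1/\lambda)}$ over the class of Lipschitz domains. The gradient form of the drift enters through \eqref{eq:k}; general bounded drifts are not covered.

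\appendix
\section{Lipschitz geometry}

\begin{lemma}\label{lem:geo}
Under Assumption~\ref{ass:geo}, there are $0<s_0\le r_0$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $|K\cap\{r<s\}|\le Cs$ and $|\{0<\delta<s\}|\le C(s+s^d)$. Consequently, $\int_{K^c}\delta^pe^{\alpha\delta}w\le C_{p,\alpha}\eps^{p+1}$ for $p,\alpha\ge0$.
\item There is $X\in C_c^\infty(\Rd;\Rd)$ with $X\cdot\nabla\sd\ge\one_{\{|\sd|<2r_0\}}$ a.e.\ and $X\cdot n\ge1$ a.e.\ on $\Gamma$. For $0\le s\le s_0$, its flow satisfies $\sd\circ\Theta_s\ge\sd+s\one_{\{|\sd|\le r_0\}}$, and the domains $\Theta_{-s}\Omega$ are uniformly Lipschitz.
\item For $v\in H^1(K)$ and $s\le s_0$,
\[
\int_\Gamma|v-v\circ\Theta_{-s}|^2\dd\sigma\le Cs\int_{K\setminus\Theta_{-s}K}|\nabla v|^2 .
\]
\item There is a linear extension operator $E$, bounded on $L^2$, $L^\infty$, and $H^1$, such that $Ev$ is supported in $\{\delta\le r_0/2\}$ and, for $i=0,1$ and $s>0$,
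\[
\int_{\{0<\delta<s\}}|\nabla^iEv|^2\le C\int_{K\cap\{r<Cs\}}\bigl(|v|^2+|\nabla^iv|^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near a boundary point, $\sd$ is the signed distance to a global subgraph $D=\{x_d\le\beta(x')\}$, and it is comparable to $x_d-\beta(x')$. This gives (a). It also gives (d), by reflecting vertically across each graph and using a partition of unity.

Put $c=(1+(\Lip\beta)^2)^{-1/2}$. The $cs$-neighborhood of $D-se_d$ lies in $D$, so $\sd(x+se_d)\ge\sd(x)+cs$ locally. Thus $\partial_d\sd\ge c$ a.e., and also $n_d\ge c$. Patch the fields $e_d/c$ with nonnegative cutoffs that sum to $1$ near $\Gamma$ to obtain $X$. Integration along flow lines gives the inequality for $\sd\circ\Theta_s$ almost everywhere, and hence everywhere by continuity. For small $s$, the map $\Theta_{-s}$ is $C^1$-close to the identity. This proves (b).

The map $(y,\tau)\mapsto\Theta_{-\tau}y$ is injective and Lipschitz from $\Gamma\times(0,s)$ into $K\setminus\Theta_{-s}K$. Its Jacobian is $\det D\Theta_{-\tau}(y)\,X(y)\cdot n(y)\ge c$. For smooth $v$, part (c) follows from Cauchy--Schwarz along flow lines and the area formula. The general case follows by density.
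\end{proof}

\end{document}
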